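\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\ct}{\frac{1}{2\pi i}\oint}

\title[The DHT gluing formula via Cauchy's formula]{The Doran-Harder-Thompson gluing formula via Cauchy's integral formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a Tyurin degeneration of a Calabi-Yau complete intersection in a toric variety, Doran, Kostiuk and You showed that the periods and $I$-functions of the two mirror Landau-Ginzburg models glue, by a Hadamard product, to those of the mirror Calabi-Yau family. We give a shorter proof. A rescaling of the variables can be moved from one factor of a Hadamard product to the other. After this move, the formula for periods is Cauchy's integral formula applied to the equations of the mirrors, so neither generalized functional invariants nor hypergeometric expansions are needed. The same move reduces the formula for $I$-functions to the cancellation of one factor.
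\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Doran-Harder-Thompson conjecture}

Mirror symmetry assigns to a Calabi-Yau variety another Calabi-Yau variety, and to a quasi-Fano variety a Landau-Ginzburg (LG) model. The two assignments meet in a Tyurin degeneration, where a Calabi-Yau variety $X$ breaks into two quasi-Fano varieties crossing along a common anticanonical divisor $X_0$. Developing a suggestion of Tyurin \cite{Tyurin}, Doran-Harder-Thompson \cite{DHT} conjectured that the LG models of the two components glue to the mirror of $X$, which is then fibered over $\mathbb P^1$ by mirrors of $X_0$.

The prediction for Euler numbers was verified in \cite{DHT}. Kanazawa \cite{Kanazawa} settled the case of elliptic curves, and Barrott-Doran \cite{BD} studied the conjecture within the Gross-Siebert program. For toric complete intersections, Doran-Kostiuk-You \cite{DKY} established it at the level of periods and $I$-functions. Their result is the subject of this paper.

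\subsection{The gluing formula}

Let $X$ be the Calabi-Yau complete intersection given by a nef partition on a toric variety. Splitting one part of the partition into two nef parts gives a Tyurin degeneration
\[
X\leadsto X_1\cup_{X_0}\tilde X_2,
\]
where $X_1$ is a complete intersection in the same toric variety and $\tilde X_2$ is a blow-up of another. Write $f_0$ for the holomorphic periods of the mirrors, $q$ for the complex parameters, $y$ for the coordinate on the base of the LG models, and $\star_q$ for the Hadamard product. We reprove the two main theorems of \cite{DKY}, with no additional hypotheses.

\begin{theorem}[= Theorem \ref{thm:periods}; {\cite[Theorem 1.1]{DKY}}]\label{thm:intro-periods}
The four holomorphic periods satisfy
\[
f_0^{X}(q)\star_q f_0^{X_0}(q)=\ct f_0^{X_1}(q,y)\star_q f_0^{\tilde X_2}(q,y)\frac{dy}{y}.
\]
\end{theorem}

\begin{theorem}[= Theorem \ref{thm:I}; {\cite[Theorem 1.2]{DKY}}]\label{thm:intro-I}
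With the conventions recalled in Section \ref{sec:I}, the four $I$-functions satisfy
\[
I^{X}(q)\star_q I^{X_0}(q)=\ct I^{X_1}(q,y)\star_q I^{\tilde X_2}(q,y)\frac{dy}{y}.
\]
\end{theorem}

The proof has two steps. First, the series for $X_1$ is the series for $X_0$ with $q$ rescaled by powers of $y$. We move this rescaling to the second factor, and the series for $X_0$ comes out of the integral. Second, for periods, the integral that remains is
\[
\ct\frac{dy}{(1-A-y)(y-B)}=\frac{1}{1-A-B},
\]
where $A+B=1$ is the equation of the mirror that is being split, and the contour encloses the pole $y=B$. For $I$-functions, the second step is a single cancellation. We show the argument on the quintic threefold in Section \ref{sec:quintic} and give it in general in Section \ref{sec:toric}.

\subsection{Relation with earlier work}

The proof of Theorem \ref{thm:intro-periods} in \cite[Section 5.3]{DKY} is elementary, but it passes through closed formulas. One computes the generalized functional invariants of three fibrations and pulls back the hypergeometric period of the mirror of $X_0$ along each. One then expands by the binomial series, takes a residue to obtain $f_0^X$, and compares the coefficients of the four resulting series. Theorem \ref{thm:intro-I} is stated there after a list of the four $I$-functions, with the comparison left to the reader. The sequel \cite{DKY2} treats degenerations of quasi-Fano varieties by the same method. We know of no other proof.

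Our proof of Theorem \ref{thm:intro-periods} goes directly from the equations of the mirrors to the identity and evaluates no coefficient of any period. Closed formulas appear only in Remark \ref{rmk:normalization}, to confirm that our periods are those of \cite{DKY}. The $I$-functions are defined by their coefficients, so the proof of Theorem \ref{thm:intro-I} remains a comparison of coefficients. It now involves two series instead of four, and it gives the finer identity \eqref{eq:one-sided-I}.

The ingredients are classical. The behavior of the Hadamard product \cite{Hadamard} under rescaling is standard, and we take the description of periods by torus integrals from Batyrev-van Straten \cite{BvS} and Givental \cite{Givental}. Our first step plays the part of the product relation among functional invariants in \cite{DKY}. Our second step is a form of the formula that expresses the period of a fibered Calabi-Yau variety as a residue of the period of its fibers. That formula is derived by series expansion in \cite{DKY}, following Doran-Malmendier \cite{DM}; see \cite{DPS,BGK} for later work in this direction. What we add is the observation that the gluing formula follows from these two steps before anything is expanded. No result of the papers just cited is used in the proofs.

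\section{Preparation}

In this section, we fix the meaning of the operations in the gluing formula. As in \cite[Section 5.1]{DKY}, let $Y$ be the ambient toric variety, let $p_1,\ldots,p_r$ be a nef integral basis of $H^2(Y)$, and let $D_j=\sum_i m_{ij}p_i$, $1\leq j\leq m$, be the classes of the toric divisors. For $d\in H_2(Y,\mathbb Z)$, put $q^d=\prod_i q_i^{\langle p_i,d\rangle}$.

\subsection{Hadamard products}

Let $f=\sum_d f_dq^d$ and $g=\sum_d g_dq^d$ be formal series with coefficients in a commutative ring $R$. Their \emph{Hadamard product} is
\[
f\star_q g=\sum_d f_d\,g_d\,q^d.
\]
Usually $R$ will be a ring of formal Laurent series in $y$. As in \cite{DKY}, the integral $\ct(\cdot)\frac{dy}{y}$ is taken term by term, so it extracts the coefficient of $y^0$. Convergence is discussed in Remark \ref{rmk:convergence}.

Fix a subset $J\subset\{1,\ldots,m\}$ and write $\beta=\sum_{j\in J}D_j=\sum_i\beta_ip_i$. For a unit $t\in R$, let $\sigma_t$ be the rescaling $q_i\mapsto q_i/t^{\beta_i}$, that is,
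\[
\sigma_tf=\sum_d t^{-\langle\beta,d\rangle}f_d\,q^d.
\]

\begin{lemma}\label{lem:move}
We have $(\sigma_tf)\star_q g=f\star_q(\sigma_tg)$.
\end{lemma}

\begin{proof}
On both sides, the coefficient of $q^d$ is $t^{-\langle\beta,d\rangle}f_d\,g_d$.
\end{proof}

\subsection{Periods}

The mirrors that we consider are cut out of the torus
\[
T_q=\Big\{x\in(\mathbb C^*)^m\ \Big|\ \prod_{j=1}^m x_j^{m_{ij}}=q_i,\ i=1,\ldots,r\Big\}.
\]
Put $k(d)=(\langle D_1,d\rangle,\ldots,\langle D_m,d\rangle)$. On $T_q$, the monomial $x^{k(d)}$ is the constant $q^d$. Every other monomial has average zero over the compact torus in $T_q$ obtained by fixing all $|x_j|$. The termwise average of a power series $g=\sum_k g_kx^k\in R[[x_1,\ldots,x_m]]$ is therefore
\[
\Pi(g):=\sum_{d\,:\,k(d)\in\mathbb Z_{\geq0}^m} g_{k(d)}\,q^d .
\]

\begin{definition}[cf.\ \cite{BvS,Givental}]\label{def:period}
Let $E_1,\ldots,E_c\in R[x_1,\ldots,x_m]$ have invertible constant terms. The \emph{holomorphic period} of the family $\{E_1=\cdots=E_c=0\}\subset T_q$ is $\Pi\big(1/(E_1\cdots E_c)\big)$.
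\end{definition}

Since $\Pi$ only selects coefficients in $x$, it commutes with the integral in $y$. Moreover, $x^{k(d)}$ has degree $\langle\beta,d\rangle$ in the variables indexed by $J$, so
\begin{equation}\label{eq:scale}
\sigma_t\Pi(g)=\Pi\big(g|_{x_j\mapsto x_j/t\ \text{for}\ j\in J}\big).
\end{equation}

\section{Tyurin degenerations of the quintic threefold}\label{sec:quintic}

In this section, we illustrate the argument on the degeneration
\[
Q_5\leadsto Q_4\cup_{K3}\on{Bl}_C\mathbb P^3,
\]
where $Q_n\subset\mathbb P^4$ is a hypersurface of degree $n$ and $C\subset\mathbb P^3$ is a complete intersection curve of type $(4,5)$. Here $T_q=\{x_1\cdots x_5=q\}$. With $A=x_1+\cdots+x_4$, the four periods are
\begin{align*}
f_0^{Q_5}&=\Pi\left(\frac{1}{1-A-x_5}\right), &
f_0^{K3}&=\Pi\left(\frac{1}{(1-A)(1-x_5)}\right),\\
f_0^{Q_4}&=\Pi\left(\frac{1}{(1-A)(1-x_5/y)}\right), &
f_0^{\on{Bl}_C\mathbb P^3}&=\Pi\left(\frac{1}{(1-A-y)(1-x_5)}\right).
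\end{align*}
The period $f_0^{Q_4}$ comes from $f_0^{K3}$ by dividing $x_5$ by $y$. By Lemma \ref{lem:move} and \eqref{eq:scale}, we may make this division in the other factor instead:
\[
f_0^{Q_4}\star_q f_0^{\on{Bl}_C\mathbb P^3}=f_0^{K3}\star_q\Pi\left(\frac{1}{(1-A-y)(1-x_5/y)}\right).
\]
Now integrate against $dy/(2\pi iy)$. The residue at $y=x_5$ turns the last factor into $f_0^{Q_5}$, and this is the gluing formula. Exchanging the roles of $A$ and $x_5$ gives the formula for the degeneration of $Q_5$ into $\mathbb P^3$ and a blow-up of $Q_4$.

\section{Tyurin degenerations of toric complete intersections}\label{sec:toric}

\subsection{Set-up}\label{sec:set-up}

We recall the setting of \cite[Sections 5.1 and 5.3]{DKY}. Let $\{1,\ldots,m\}=J_0\sqcup\cdots\sqcup J_s$ be a nef partition, with classes $\rho_l=\sum_{j\in J_l}D_j$. Let $J_0=J_{0,1}\sqcup J_{0,2}$ be a refinement, so that
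\[
\alpha=\sum_{j\in J_{0,1}}D_j\qquad\text{and}\qquad\beta=\sum_{j\in J_{0,2}}D_j
\]
are nef. Inside a generic complete intersection of classes $\rho_1,\ldots,\rho_s$ in $Y$, let $X$, $X_1$ and $X_2$ be generic hypersurfaces of classes $\alpha+\beta$, $\alpha$ and $\beta$. Then $X_0=X_1\cap X_2$, and $\tilde X_2$ is the blow-up of $X_2$ along $X\cap X_0$. From now on, $\sigma_t$ is the rescaling attached to $J=J_{0,2}$. Put
\[
F_l=\sum_{j\in J_l}x_j,\qquad A=\sum_{j\in J_{0,1}}x_j,\qquad B=\sum_{j\in J_{0,2}}x_j.
\]
In \cite{DKY}, our $\alpha,\beta,A,B$ are called $\rho_{0,1},\rho_{0,2},F_{0,1},F_{0,2}$.

The LG model of $X_1$ has parameters $q_{i,1}$ and superpotential $y_1$. That of $\tilde X_2$ has parameters $q_{i,2}$, $q_{0,2}$ and superpotential $y_2$. The gluing formula is stated under the identification
\begin{equation}\label{eq:identification}
q_i=q_{i,1}=q_{i,2}\,y_2^{\beta_i},\qquad y=y_1=q_{0,2}/y_2.
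\end{equation}
In these variables, and before compactification, the four mirrors are cut out of $T_q$ by $F_1=\cdots=F_s=1$ together with the following equations:
\[
\begin{array}{ll}
X^\vee: & A+B=1;\\[2pt]
X_0^\vee: & A=1,\quad B=1;\\[2pt]
\text{the fiber of $X_1^\vee$ over $y$}: & A=1,\quad B/y=1;\\[2pt]
\text{the fiber of $\tilde X_2^\vee$ over $y$}:\quad & A+y=1,\quad B=1.
\end{array}
\]

\subsection{Periods}

Let $G=\prod_{l=1}^s(1-F_l)^{-1}$. By Definition \ref{def:period}, with $R=\mathbb C((y))$, the holomorphic periods are
\begin{align*}
f_0^{X}&=\Pi\left(\frac{G}{1-A-B}\right), &
f_0^{X_0}&=\Pi\left(\frac{G}{(1-A)(1-B)}\right),\\
f_0^{X_1}&=\Pi\left(\frac{G}{(1-A)(1-B/y)}\right), &
f_0^{\tilde X_2}&=\Pi\left(\frac{G}{(1-A-y)(1-B)}\right).
\end{align*}

\begin{theorem}\label{thm:periods}
The four holomorphic periods satisfy
\[
f_0^{X}(q)\star_q f_0^{X_0}(q)=\ct f_0^{X_1}(q,y)\star_q f_0^{\tilde X_2}(q,y)\frac{dy}{y}.
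\]
\end{theorem}

\begin{proof}
The variables of $B$ occur in neither $A$ nor $G$. So by \eqref{eq:scale}, $\sigma_y$ acts on the periods above by replacing $B$ with $B/y$. In particular $f_0^{X_1}=\sigma_yf_0^{X_0}$, and Lemma \ref{lem:move} gives
\[
\ct f_0^{X_1}\star_q f_0^{\tilde X_2}\,\frac{dy}{y}
=f_0^{X_0}\star_q\Pi\left(\ct\frac{G}{(1-A-y)(1-B/y)}\,\frac{dy}{y}\right).
\]
For a power series $\varphi(x,y)$, Cauchy's formula reads
\[
\ct\frac{\varphi(x,y)}{1-B/y}\,\frac{dy}{y}=\varphi(x,B).
\]
It holds for formal series, because the coefficient of $y^0$ in $y^n\sum_{k\geq0}(B/y)^k$ is $B^n$. Taking $\varphi=G/(1-A-y)$, we find that the second factor is $\Pi\big(G/(1-A-B)\big)=f_0^X$.
\end{proof}

\begin{remark}\label{rmk:normalization}
Our periods coincide with those of \cite{DKY}, scaling factors included. Indeed, the coefficient of $z^k$ in $1/(1-\sum_j z_j)$ is $(\sum_j k_j)!/\prod_j k_j!$, and the factors of each denominator involve disjoint sets of variables. For $k(d)\in\mathbb Z^m_{\geq0}$, put $a=\langle\alpha,d\rangle$, $b=\langle\beta,d\rangle$ and $c_d=\prod_{l=1}^s\langle\rho_l,d\rangle!\big/\prod_{j}\langle D_j,d\rangle!$. The coefficients of $q^d$ in $f_0^X$, $f_0^{X_0}$, $f_0^{X_1}$ and $f_0^{\tilde X_2}$ are then
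\[
c_d\,(a+b)!,\qquad c_d\,a!\,b!,\qquad c_d\,a!\,b!\,y^{-b},\qquad c_d\,b!\sum_{n\geq0}\frac{(a+n)!}{n!}y^n,
\]
as in \cite[Section 5.3.2]{DKY}.
\end{remark}

\begin{remark}
The proof recovers $f_0^X$ from $f_0^{\tilde X_2}$ alone, and there is a geometric reason for this. Fix the parameters $q_{i,2}$ and $q_{0,2}$ of $\tilde X_2^\vee$, and multiply the coordinates $x_j$, $j\in J_{0,2}$, by $y$. The equations $A+y=1$, $B=1$ become $A+B=1$, $B=y$. By \eqref{eq:identification}, the new point lies on $T_{q'}$, where $q'_i=q_{i,2}\,q_{0,2}^{\beta_i}$ does not depend on $y$. Before compactification, the total space of $\tilde X_2^\vee$ is thus isomorphic to the open subset $\{B\neq0\}$ of $X^\vee$ with parameters $q'$.
\end{remark}

\subsection{$I$-functions}\label{sec:I}

For $\gamma\in H^2(Y)$ and $n\geq0$, put $[\gamma]_n=\prod_{k=1}^n(\gamma+k)$. This is a unit of $H^*(Y,\mathbb Q)$, because $\gamma$ is nilpotent. In this subsection, $d$ runs over the integral classes in the cone of effective curves of $Y$. We again write $a=\langle\alpha,d\rangle$ and $b=\langle\beta,d\rangle$, which are nonnegative by nefness. All four $I$-functions contain the factor
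\[
C_d=\prod_{j=1}^m\frac{\prod_{k\leq0}(D_j+k)}{\prod_{k\leq\langle D_j,d\rangle}(D_j+k)}\ \prod_{l=1}^s[\rho_l]_{\langle\rho_l,d\rangle},
\]
whose form will play no role. Write $q^p=e^{\sum_{i=1}^rp_i\log q_i}$ and $y^\gamma=e^{\gamma\log y}$. The definitions in \cite[Section 5.3.2]{DKY} are\footnote{We drop two stray indices from the formulas printed there: $i=0$ in the prefactor of $I^X$, and $d_0$ in the sum for $I^{X_1}$.}
\begin{align*}
I^X&=q^p\,\bar I^X, & \bar I^X&=\sum_dC_d\,[\alpha+\beta]_{a+b}\,q^d,\\
I^{X_0}&=q^p\,\bar I^{X_0}, & \bar I^{X_0}&=\sum_dC_d\,[\alpha]_a[\beta]_b\,q^d,\\
I^{X_1}&=q^py^{-\beta}\,\bar I^{X_1}, & \bar I^{X_1}&=\sum_dC_d\,[\alpha]_a[\beta]_b\,y^{-b}q^d=\sigma_y\bar I^{X_0},\\
I^{\tilde X_2}&=q^py^{p_0}\,\bar I^{\tilde X_2}, & \bar I^{\tilde X_2}&=\sum_d\sum_{n\geq0}C_d\,[\alpha+p_0]_{a+n}\frac{[\beta]_b}{[p_0]_n}\,y^nq^d.
\end{align*}
Here $p_0$ is the relative hyperplane class of a $\mathbb P^1$-bundle over $Y$ containing $\tilde X_2$. The gluing formula of \cite{DKY} comes with two conventions, which we keep. One sets $p_0=\beta$, and one regards $\log q_i$ as independent of $q_i$, so that the prefactors are scalars for $\star_q$.

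\begin{theorem}\label{thm:I}
With $p_0=\beta$, we have
\begin{equation}\label{eq:one-sided-I}
\bar I^X=\ct\sigma_y\bar I^{\tilde X_2}\,\frac{dy}{y},
\end{equation}
and consequently
\[
I^{X}(q)\star_q I^{X_0}(q)=\ct I^{X_1}(q,y)\star_q I^{\tilde X_2}(q,y)\frac{dy}{y}.
\]
\end{theorem}

\begin{proof}
The rescaling $\sigma_y$ sends $y^nq^d$ to $y^{n-b}q^d$, so for each $d$ the integral keeps exactly the term $n=b$. In this term $[\beta]_b/[p_0]_n=1$, and what remains is $C_d[\alpha+\beta]_{a+b}\,q^d$. This proves \eqref{eq:one-sided-I}. The prefactors $y^{-\beta}$ and $y^{p_0}$ cancel, so Lemma \ref{lem:move} gives
\[
\ct I^{X_1}\star_q I^{\tilde X_2}\,\frac{dy}{y}
=q^{2p}\left(\bar I^{X_0}\star_q\ct\sigma_y\bar I^{\tilde X_2}\,\frac{dy}{y}\right)
=I^{X_0}\star_q I^X.\qedhere
\]
\end{proof}

\begin{remark}
In general one cannot pass from the gluing formula back to \eqref{eq:one-sided-I} by dividing, since the coefficient of $q^d$ in $\bar I^{X_0}$ is nilpotent as soon as some $\langle D_j,d\rangle$ is negative. The divisor $X_0\subset\tilde X_2$ has class $p_0-\beta$, so the terms that survive in \eqref{eq:one-sided-I} are those whose curve class has intersection number zero with $X_0$.
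\end{remark}

\begin{remark}\label{rmk:convergence}
Both theorems also hold for actual contour integrals. Every nonzero coefficient of the periods and of the series $\bar I$ is a ratio of products of factors $\gamma+k$, with $\gamma=0$ for periods. Since $\sum_jD_j=\sum_{l=0}^s\rho_l$, the numerator and the denominator have the same number $N$ of factors, and $N=O(n+\sum_i\langle p_i,d\rangle)$. In a fixed algebra norm on $H^*(Y,\mathbb C)$, the coefficient is at most $K^N$, for a constant $K$, times a multinomial coefficient that is at most $(m+1)^N$. The coefficients therefore grow at most exponentially. Hence the integrands converge uniformly on a small circle $|y|=\varepsilon$ once $q$ is small enough, and they may be integrated term by term.
\end{remark}

\subsection{Blowing up both components}

A variant in \cite[Section 5.2]{DKY} concerns a Calabi-Yau variety $\tilde X\subset Y\times\mathbb P^1$ that degenerates into two blown-up components $\tilde X_1$ and $\tilde X_2$. For its periods, Lemma \ref{lem:move} alone suffices. Let $q_0$ be the additional parameter, and put $t=1-q_0/y$, a unit of $R=\mathbb C((y))[[q_0]]$. Besides $F_1=\cdots=F_s=1$, the fiber of $\tilde X_1^\vee$ has equations $A=1$, $B=t$, so its period is $t^{-1}\sigma_tf_0^{X_0}$. The period $f_0^{\tilde X_2}$ is the same as before. Hence
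\[
f_0^{\tilde X_1}\star_q f_0^{\tilde X_2}=f_0^{X_0}\star_q\Pi\left(\frac{G}{(1-A-y)(1-B-q_0/y)}\right).
\]
The factors in the denominator, with those of $G$, are the equations of $\tilde X^\vee$ in $T_q\times\mathbb C^*$. The average over $y$ of the last factor is thus the period of $\tilde X^\vee$ by definition, and we obtain
\[
f_0^{\tilde X}(q,q_0)\star_q f_0^{X_0}(q)=\ct f_0^{\tilde X_1}(q,q_0,y)\star_q f_0^{\tilde X_2}(q,y)\frac{dy}{y}.
\]

\end{document}
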